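\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Pseudolinear drawings of $K_n$ in the sphere,\\ eight vertices, and necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arroyo, McQuillan, Richter and Salazar proved that a drawing of $K_n$ in the sphere is pseudolinear exactly when some face makes it face-convex. They later asked for a characterization by forbidden subdrawings, with no face specified. We show that a drawing is pseudolinear if and only if its subdrawings with at most eight vertices are pseudolinear and it contains no necklace, a configuration built from three kinds of links around one vertex. Moreover, the eight-vertex condition alone implies that deleting one suitable vertex leaves a pseudolinear drawing. Both numbers are best possible: with seven in place of eight, $n/4-1$ deletions may be needed, and there are exponentially many minimal necklaces with $n$ vertices.
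\end{abstract}

\noindent AMS Subject Classification: Primary 52C30; Secondary 05C10, 52C40

\section{Introduction}

Pseudolinear drawings entered the study of crossing numbers through the Harary--Hill problem. The lower bound of \'Abrego and Fern\'andez-Merchant \cite{AF} and of Lov\'asz et al.\ \cite{LVWW} for straight-line drawings of $K_n$ needs only that the edges extend to an arrangement of pseudolines, that is, to two-way infinite simple curves, any two of which meet exactly once, in a crossing. The number of crossings does not depend on which face is unbounded. It is therefore natural to ask which drawings in the sphere have such an extension for \emph{some} choice of the unbounded face.

All our drawings are good drawings of complete graphs in the sphere: two edges share at most one point, which is a common end or a crossing, and no three edges cross at one point. Subdrawings are always induced, and $D[W]$ is the subdrawing of $D$ with vertex set $W$.

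\begin{definition}
Let $D$ be a drawing of $K_n$.
\begin{enumerate}[label=(\arabic*)]
\item A face of $D$ is an \emph{outer face} if, when it is made the unbounded face, the edges extend to an arrangement of pseudolines. The drawing is \emph{pseudolinear} if it has an outer face.
\item If $ab$ crosses $cd$, then the closed disc that is bounded by the $4$-cycle $acbd$ and contains the crossing is a \emph{kite}, with \emph{corners} $a,b,c,d$.
\item The drawing is a \emph{minimal obstruction} if it is not pseudolinear but all its proper subdrawings are.
\end{enumerate}
\end{definition}

The main theorem of Arroyo, McQuillan, Richter and Salazar \cite{AMRS}, found independently by Aichholzer et al.\ \cite{AHPSV}, identifies the pseudolinear drawings with the face-convex ones. We use it in the following form; see also \cite[Lemma 3.1]{AMRS} and \cite{ABR}.

\begin{theorem}[\cite{AMRS,AHPSV}]\label{th:source}
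A face of a drawing of $K_n$, $n\ge3$, is an outer face if and only if it is contained in no kite. Every outer face is bounded by a cycle of $K_n$.
\end{theorem}

For a given face, this is a condition on four vertices at a time. With no face given, it says that $D$ is pseudolinear unless its kites cover the sphere, but it does not say how they can do so.

The theorem has been extended in two directions. Arroyo, Bensmail and Richter \cite{ABR} treat arbitrary graphs, again with the unbounded face given. Arroyo, Richter and Sunohara \cite{ARS} show that the larger class of hereditarily convex drawings of $K_n$ consists of the pseudospherical ones. That class has three forbidden subdrawings, by a second paper of the original authors \cite{Convex}. They leave the corresponding problem for pseudolinear drawings open, and ask whether there are only finitely many minimal obstructions. In the language of radial systems, Aichholzer, Kusters, Mulzer, Pilz and Wettstein \cite[Theorem 4.1]{AKMPW} had in fact constructed one for every odd $n\ge7$. To our knowledge, nothing has been proved about the form that a large minimal obstruction must take. We show that it is always the following.

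\begin{definition}\label{df:necklace}
Let $c$ be a vertex of a drawing $D$. A \emph{link} at $c$ is a sequence of consecutive vertices in the rotation at $c$, of one of three kinds:
\begin{itemize}
\item $x_1x_2x_3$, where $cx_2$ crosses $x_1x_3$;
\item $x_1x_2x_3x_4x_5$, where $cx_3$ crosses both $x_1x_4$ and $x_2x_5$;
\item $x_1x_2x_3x_4x_5x_6$, where $cx_4$ crosses $x_1x_5$ and $cx_3$ crosses $x_2x_6$.
\end{itemize}
The drawing is a \emph{necklace} with \emph{hub} $c$ if the rotation at $c$ is a cyclic sequence of links, each starting at the last vertex of the previous one, and the face of $D-c$ containing $c$ is bounded by a cycle of length at least four.
\end{definition}

\begin{theorem}\label{th:main}
Let $D$ be a drawing of $K_n$ in which every subdrawing with at most eight vertices is pseudolinear. If $D$ is not pseudolinear, then there is a vertex $c$ such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
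\item $D-c$ is pseudolinear, and $c$ lies in an outer face of $D-c$ bounded by a cycle of length at least four; and
\item $c$ is the hub of a necklace contained in $D$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{co:char}
A drawing of $K_n$ is pseudolinear if and only if every subdrawing with at most eight vertices is pseudolinear and no subdrawing is a necklace. Every minimal obstruction with at least nine vertices is a necklace.
\end{corollary}

In Theorem \ref{th:main}, eight cannot be replaced by seven, even if any bounded number of vertices may be deleted. Nor does any larger constant make the deletion unnecessary.

\begin{theorem}\label{th:sharp}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every $m\ge2$ there is a drawing of $K_{4m}$ in which every subdrawing with at most seven vertices is pseudolinear, but from which at least $m-1$ vertices must be deleted to leave a pseudolinear drawing.
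\item For every $n\ge9$ there is a necklace with $n$ vertices that is a minimal obstruction. These necklaces have $2^{\Omega(n)}$ non-isomorphic rotation systems.
\end{enumerate}
\end{theorem}

The examples of \cite{AKMPW} with at least nine vertices are necklaces whose links all have three vertices, and our construction for (2) extends theirs. We do not enumerate the finitely many minimal obstructions with at most eight vertices.

Section \ref{sec:signs} translates the problem into one about red and blue points in the plane. The two parts of Theorem \ref{th:main} are proved in Sections \ref{sec:one} and \ref{sec:neck}, and Theorem \ref{th:sharp} in Section \ref{sec:sharp}. Besides Theorem \ref{th:source}, we use only standard facts about oriented matroids of rank three. No computer search is involved.

\section{Sides and signs}\label{sec:signs}

In this section we attach an oriented matroid to a drawing. A \emph{side} of a triangle is one of the two closed discs it bounds. If $a,b,c,d$ are the corners of a kite, then the side of $abc$ contained in the kite is \emph{forced by $d$}. Every kite is the union of two forced sides.

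A \emph{side system} chooses a side $\Delta(abc)$ of each triangle so that every forced side is chosen and, in each $K_4$ without a crossing, at least three of the chosen sides are closed faces of that $K_4$. This is a version of the hereditary choice of convex sides in \cite{AMRS,Convex}.

\begin{lemma}\label{lm:system}
If every subdrawing of $D$ with at most eight vertices is pseudolinear, then $D$ has a side system.
\end{lemma}

\begin{proof}
Two kites have at most eight corners, so no two forced sides cover the sphere. Extend the forced sides to a maximal family of sides with this property. If it contained neither side of some triangle, then each of these two sides would be contained in a member, and those two members would cover the sphere. So it contains exactly one side of every triangle. Finally, in a $K_4$ without a crossing, any two sides that are not closed faces cover the sphere.
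\end{proof}

Fix a side system. Up to labelling, any four vertices satisfy exactly one of the following:
\begin{enumerate}[label=(T\arabic*),leftmargin=40pt]
\item $ab$ crosses $cd$, and the four chosen sides lie in the kite;
\item $d\in\Delta(abc)$, and $\Delta(abc)$ is the union of the other three chosen sides;
\item the four chosen sides are the closed faces of the $K_4$, and so cover the sphere.
\end{enumerate}
Set $\chi(a,b,c)=+$ if $\Delta(abc)$ is on the left as we traverse $a,b,c$, and $\chi(a,b,c)=-$ otherwise.

\begin{lemma}\label{lm:chirotope}
The map $\chi$ is the chirotope of a uniform oriented matroid of rank three. Its circuit on $\{a,b,c,d\}$ is $ab\,|\,cd$ in case \textup{(T1)}, is $abc\,|\,d$ in case \textup{(T2)}, and is positive in case \textup{(T3)}.
\end{lemma}

\begin{proof}
Fix $a$, and write $b\to c$ if $\chi(a,b,c)=+$. The three-term Grassmann--Pl\"ucker relations, which characterize uniform chirotopes, say that no such tournament has a directed triangle among the out-neighbours, or among the in-neighbours, of a vertex \cite{OM,Knuth}.

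Suppose $b\to c$, and $d$ lies between $b$ and $c$ in the counterclockwise rotation at $a$. The edge $ad$ starts inside $\Delta(abc)$, so either $d\in\Delta(abc)$ or $ad$ crosses $bc$. In both cases $b\to d\to c$. Thus the rotation orders the out-neighbours of each vertex transitively, and likewise its in-neighbours.

In each of (T1)--(T3), the $K_4$ with its chosen sides is homeomorphic to one drawn with shortest arcs, with the geodesically convex sides chosen. This gives the circuits.
\end{proof}

We may therefore think of the vertices as vectors in $\mathbb R^3$. A set is \emph{acyclic} if it contains no positive circuit. An acyclic set is a generalized configuration of points in the plane \cite{OM,Knuth}, and we use the usual language of lines, angles, convex hulls and extreme points for it. By a theorem of Goodman and Pollack \cite{GP}, every oriented matroid of rank three with at most eight elements is realizable by vectors. Each elementary geometric deduction below concerns at most eight points, and so may be checked with straight lines.

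Parts (2) and (3) of the next lemma are related to the description of drawings with several outer faces in \cite{ACKLV,PW}.

\begin{lemma}\label{lm:basic}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If the vertex set is acyclic, then $D$ is pseudolinear.
\item If $\Delta(abc)$ is not forced and contains no other vertex, then it is a closed face of $D$.
\item If $\Delta(abc)$ is not forced and $a,b,c\in\Delta(T)$, then the vertices of the triangle $T$ can be labelled $\alpha,\beta,\gamma$ so that $a\in\Delta(\alpha bc)$, $b\in\Delta(a\beta c)$ and $c\in\Delta(ab\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An edge $uv$ of the convex hull is uncrossed, and all the $\Delta(uvw)$ lie on the same side of it. Take a point just on the other side. A chosen side containing this point would contain $u$ and $v$. As these are extreme, it would be one of the $\Delta(uvw)$. So the point is in no kite.

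For (2) and (3), express the vertices in the basis $a,b,c$. A vertex with exactly two positive coordinates would force $\Delta(abc)$, and a vertex with three lies in its interior.

(2) Here every vertex has at most one positive coordinate. If an edge crossed $ab$, a positive combination of its ends would have signs $(+,+,0)$. The ends would have signs $(+,-,-)$ and $(-,+,-)$, which is impossible. The same holds for $bc$ and $ca$.

(3) A vertex of $T$ spans an extreme ray of a cone containing $a,b,c$, so it does not have three positive coordinates. It therefore has at most one. Each of the three coordinates is positive for some vertex of $T$, and this gives the labelling.
\end{proof}

Let $R$ be an acyclic set, whose vertices we call \emph{red}, and let $H$ be the cycle bounding its convex hull. A vertex $x$ is \emph{blue} if $R\cup\{x\}$ is not acyclic. Its negative $\bar x$ is then a point inside $H$. The red vertices and the points $\bar x$ form a planar configuration, in which $[a,b,c]$ denotes the closed triangle spanned by three points. Changing signs in the circuits gives the following dictionary, for distinct red $r,s,t$ and distinct blue $x,y,z$.
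\begin{enumerate}[label=(D\arabic*),leftmargin=40pt]
\item The edge $xt$ crosses $rs$ if and only if $t\in[\bar x,r,s]$.
\item The vertices $x,y,r,s$ are the corners of a kite if and only if $\bar x,\bar y,r,s$ are in convex position with $r,s$ on the same side of the line $\bar x\bar y$.
\item $t\in\Delta(xrs)$ if and only if the segments $\bar xt$ and $rs$ cross; and $y\in\Delta(xrs)$ if and only if $\bar x\in[\bar y,r,s]$.
\item $r\in\Delta(xys)$ if and only if $s\in[\bar x,\bar y,r]$; and $z\in\Delta(xyr)$ if and only if the segments $\bar zr$ and $\bar x\bar y$ cross.
\item $x\notin\Delta(rst)$, $r\notin\Delta(xyz)$, and $xy$ does not cross $rs$.
\item If $\bar x\in[r,s,t]$, then the four chosen sides on $x,r,s,t$ cover the sphere.
\end{enumerate}

\begin{lemma}\label{lm:face}
If $x$ is blue, then the face of $D[R]$ containing $x$ is an outer face of $D[R]$, and it is bounded by $H$.
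\end{lemma}

\begin{proof}
By (D1), the cycle $H$ and the edges from $x$ to $H$ form a wheel that has no crossing and is crossed by no edge of $D[R]$. For each edge $uv$ of $H$, (D3) shows that $\Delta(xuv)$ contains no other red vertex. So it is a closed face of the wheel, and no edge of $D[R]$ enters it. The union of these discs is a closed face of $D[R]$ bounded by $H$. By (D5), it lies in no kite of $D[R]$.
\end{proof}

A \emph{cup} at a blue vertex $x$ is a triple $(r,t,s)$ of distinct red vertices with $t\in[\bar x,r,s]$. Its \emph{angle} is $\angle r\bar xs$, and by (D1) it determines a kite with corners $x,r,t,s$. The proof of Lemma \ref{lm:chirotope} shows that the rotation at $x$ orders the red vertices as they are ordered around $\bar x$. Near $x$, the kite of a cup fills the part of the rotation corresponding to its angle. A cup is \emph{over} an edge $uv$ of $H$ if its angle meets the interior of $\angle u\bar xv$.

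\begin{lemma}\label{lm:cup}
Let $uv$ be an edge of $H$ such that $[\bar x,u,v]$ contains no other red vertex, and suppose some cup at $x$ is over $uv$. Then, after possibly exchanging $u$ and $v$, there is a cup $(v,t,p)$ at $x$ such that $v,u,t,p$ are distinct and occur in this order in its angle. Moreover, $\Delta(xuv)\subseteq\Delta(xvp)$.
\end{lemma}

\begin{proof}
No red vertex lies in the interior of $\angle u\bar xv$, so the angle of the given cup $(s,t,p)$ contains $u$ and $v$. As $t$ is not extreme, we may assume the order is $s,v,u,t,p$, possibly with $s=v$. The extreme point $v$ lies on or beyond the segment $sp$, so $t\in[\bar x,v,p]$. Likewise $u$ lies beyond $vp$, so $u\in\Delta(xvp)$ by (D3).
\end{proof}

\section{Proof of Theorem \ref{th:main}(1)}\label{sec:one}

A set of vertices \emph{covers} a subset of the sphere if the kites with all their corners in the set do so. In this section, the vertex set of $D$ covers the sphere, but no set of at most eight vertices does.

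Since $D$ has a crossing, every side system has an acyclic set with at least four extreme points. Choose a side system and such a set $R$ so that $|R|$ is as large as possible and, subject to this, as few chosen sides as possible contain all of $R$. (The structure theorem for convex drawings in \cite{Convex} is built around a similar convex polygon.)

\begin{lemma}
Every vertex not in $R$ is blue.
\end{lemma}

\begin{proof}
Otherwise $R$ is properly contained in a maximal acyclic set $P$. The hull of $P$ is a triangle $T$, and $T\not\subseteq R$. Each vertex of $P\setminus T$ lies in $\Delta(T)$, and each vertex not in $P$ forms a positive circuit with $T$. Choosing the other side of $T$ therefore exchanges (T2) and (T3) in every $K_4$ containing $T$, and gives a new side system. It agrees with the old one on $R$, and fewer of its chosen sides contain all of $R$, a contradiction.
\end{proof}

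By Lemma \ref{lm:basic}(1), there is a blue vertex. If there is only one, then Lemma \ref{lm:face} gives Theorem \ref{th:main}(1). For the rest of this section we assume that there are at least two, and work towards a contradiction.

For an edge $e=uv$ of $H$, write $[\bar x,e]$ for $[\bar x,u,v]$. Call $e$ \emph{open} for the blue vertex $x$ if $\Delta(xuv)$ is not forced. By (D1) and (D2), this happens exactly when $[\bar x,e]$ contains no other red vertex and every line $\bar x\bar y$, with $y$ blue, meets $e$. In particular, at most two edges are open for $x$.

\begin{lemma}\label{lm:over}
Let $uv$ be open for $x$, and let $r,s$ be red. If $\Delta(xrs)$ is forced and $\angle r\bar xs$ meets the interior of $\angle u\bar xv$, then some cup at $x$ is over $uv$.
\end{lemma}

\begin{proof}
The first angle contains the second, so every line $\bar x\bar y$ separates $r$ from $s$. By (D2), the vertex forcing $\Delta(xrs)$ is red. Together with $r$ and $s$, in some order, it forms a cup whose angle contains $\angle r\bar xs$.
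\end{proof}

We use the following notation for a pair $(c,x)$ of blue vertices. The line $\bar c\bar x$ is the \emph{axis}. We picture it as horizontal, with $\bar c$ to the left of $\bar x$, and call the other points \emph{upper} or \emph{lower}. The axis meets $H$ in an edge $e=uv$ on the right and an edge $e'=u'v'$ on the left, where $u$ and $u'$ are upper. The \emph{caps} of the pair are $\Delta(cuv)$ and $\Delta(xu'v')$. By (D3),
\[
\Delta(cuv)\subseteq\Delta(xuv)\qquad\text{and}\qquad\Delta(xu'v')\subseteq\Delta(cu'v').
\]
The pair is \emph{tight} if $e$ and $e'$ share a vertex $h$; we then take $h=u=u'$. The \emph{flank} of a tight pair is $\Delta(cxh)$. It is contained in both $\Delta(xhv)$ and $\Delta(chv')$. In all cases, $Q$ denotes a set of four vertices of $H$ that includes $u,v,u',v'$.

A segment $pq$, with $p$ upper red and $q$ lower red, is a \emph{right chord} if it meets the axis to the right of $\bar c$. It is a \emph{left chord} if it meets the axis to the left of $\bar x$.

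\begin{lemma}\label{lm:octa}
Let $pq$ be a right chord and $p'q'$ a left chord. Then the sphere is covered by the chosen sides of
\[
cpq,\quad xp'q',\quad cpp',\quad cxp',\quad cqq',\quad cxq',\quad pqq',\quad pp'q',
\]
where triples with a repeated vertex are omitted.
\end{lemma}

\begin{proof}
Every edge belongs to an even number of these triangles. So the number of their chosen sides containing a point off the drawing has constant parity. By (D5), none of their edges crosses $cx$. Hence a side containing a point close to the middle of $cx$ contains both $c$ and $x$. By (D3) and (D5), only $\Delta(cxp')$ and $\Delta(cxq')$ contain both, and they lie on opposite sides of $cx$. The parity is therefore odd.
\end{proof}

Apply this to the chords $e$ and $e'$. By (D2), the set $Q\cup\{c,x\}$ covers everything outside the two caps and, for a tight pair, the flank. Consequently:
\begin{equation}\label{eq:budget}
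\parbox{0.82\textwidth}{the set $Q\cup\{c,x\}$ together with two further vertices cannot cover both caps and, if there is one, the flank.}\tag{$*$}
\end{equation}

\begin{lemma}\label{lm:helper}
For a tight pair $(c,x)$, there is a red vertex $g$ such that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $g$ forces the flank and one of $\Delta(xhv)$ and $\Delta(chv')$; or
\item $g\in[\bar c,e]\cap[\bar x,e']$ and $g$ forces both caps.
\end{enumerate}
In particular, at most one edge is open for each of $c$ and $x$.
\end{lemma}

\begin{proof}
Suppose there is an upper red vertex $g\ne h$. If $g\in[\bar c,\bar x,h]$, then (b) holds. If not, then $g$ forces the flank by (D2), and it lies in $[\bar x,e]$ or in $[\bar c,e']$, so (a) holds.

Otherwise $\chi(c,x,r)$ is constant for $r\in R\setminus\{h\}$. Then $(R\setminus\{h\})\cup\{c,x\}$ is acyclic, and $cx$ is an edge of its hull. This set is larger than $R$, so its hull is a triangle $cxg$. As $c,x,v,v'$ are the corners of a kite, $g\notin\{v,v'\}$. By (D4), $g$ lies in $[\bar c,\bar x,v]\subseteq[\bar c,e]$ and in $[\bar c,\bar x,v']\subseteq[\bar x,e']$, which is (b).

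The last assertion follows because $[\bar x,e]\subseteq[\bar c,e]$ and $[\bar c,e']\subseteq[\bar x,e']$.
\end{proof}

\begin{lemma}\label{lm:pairs}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every blue vertex has an open edge.
\item If no edge is open for both $c$ and $x$, then $(c,x)$ is tight and its flank is not forced.
\item If $y$ belongs to a tight pair, then no cup at $y$ is over the open edge of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For any pair $(c,x)$, the union of $\Delta(cuv)$ and $\Delta(cu'v')$ contains the caps and the flank. By \eqref{eq:budget}, these two sides are not both forced.

(2) By hypothesis, each cap can be covered using one further vertex. So the pair is tight, by \eqref{eq:budget}. The vertex $g$ of Lemma \ref{lm:helper} takes care of two of the three discs in \eqref{eq:budget}. If the flank were forced, one more vertex would take care of the third.

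(3) Name the edges so that $hv$ is open for $y$. Then $\Delta(yhv')$ is forced by some vertex $w$. Also, $\Delta(yvv')$ is forced by the other member $y^*$ of the pair, and $\Delta(hvv')$ by a fourth vertex $k$ of $H$. Suppose a cup at $y$ is over $hv$. Lemma \ref{lm:cup} gives two vertices $t,p$ that, with $y,h,v$, cover $\Delta(yhv)$. By (D6), the vertices $y,h,v,v',t,p,w,y^*,k$ cover the sphere.

The point $t$ is not extreme and is not in $[\bar y,h,v]$. So it lies in $[\bar y,h,v']$, or lies in $[\bar y,v,v']$, or is in convex position with $h,v,v'$. It can accordingly replace $w$, $y^*$ or $k$. This leaves at most eight vertices, a contradiction.
\end{proof}

\begin{lemma}\label{lm:flank}
The flank of every tight pair is forced.
\end{lemma}

\begin{proof}
Suppose not. Whenever the flank of a pair $(c,x)$ is not forced, Lemma \ref{lm:helper}(b) holds. By Lemma \ref{lm:pairs}(1), the edge $e'$ is then the unique open edge of $c$, and $e$ is that of $x$.

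First choose a flank $\Delta(cxh)$ that is minimal, under inclusion, among those not forced. We show that it contains no other vertex $y$. By (D4), such a $y$ would be blue. The line $\bar c\bar y$ meets $e'$ and another edge $f$ of $H$, and the line $\bar x\bar y$ meets $e$ and another edge $f'$. If both $e$ and $e'$ were open for $y$, then $(c,y)$ would be tight, contrary to Lemma \ref{lm:helper}. By symmetry, assume $e'$ is not open for $y$.

By Lemma \ref{lm:pairs}(2), the pair $(c,y)$ is tight and its flank is not forced. By minimality, this flank is not $\Delta(cyh)$. So $f$ is the other edge of $H$ at $v'$, and $e$ is not open for $y$ either. The same argument now shows that $f'$ is the other edge of $H$ at $v$. As $H$ has length at least four, $\{e',f\}$ and $\{e,f'\}$ are disjoint. Thus $y$ has no open edge, contradicting Lemma \ref{lm:pairs}(1).

By Lemma \ref{lm:basic}(2), this flank is a closed face of $D$. As $D$ is not pseudolinear, it lies in a forced side $\Delta(T)$. Now change notation, and let $\Delta(cxh)$ be \emph{maximal} among the flanks that are not forced and have their three vertices in $\Delta(T)$. By Lemma \ref{lm:basic}(3), we may write $T=\alpha\beta\gamma$ with
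\[
c\in\Delta(\alpha xh),\qquad x\in\Delta(c\beta h),\qquad h\in\Delta(cx\gamma).
\]
By (D5), the vertex $\gamma$ is red and at least one of $\alpha,\beta$ is blue.

Suppose $\alpha$ is blue and $\alpha\ne c$. By (D4), the segments $\bar ch$ and $\bar\alpha\bar x$ cross, so $\bar\alpha\in[\bar c,e']\subseteq[\bar x,e']$. The line $\bar\alpha\bar x$ therefore meets $e'$. It also meets $e$, which is open for $x$. So $(\alpha,x)$ is tight, and its flank $\Delta(\alpha xh)$ is forced, by maximality. Lemma \ref{lm:pairs}(2) shows that $e$ is open for $\alpha$. Then the line $\bar\alpha\bar c$ meets $e$, and so $[\bar c,e]\subseteq[\bar\alpha,e]$. But $[\bar c,e]$ contains the vertex $g$ of Lemma \ref{lm:helper}(b), a contradiction. Thus $\alpha$ is $c$ or is red. Likewise, $\beta$ is $x$ or is red.

If $T=cx\gamma$, then $\gamma\ne h$, since $\Delta(T)$ is forced. By (D4), $\gamma\in[\bar c,\bar x,h]$, so $\gamma$ forces both caps. As $\Delta(T)$ contains the flank, $\gamma$ and a vertex forcing $\Delta(T)$ contradict \eqref{eq:budget}.

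By symmetry, we are left with $T=\alpha x\gamma$, where $\alpha$ is red. As $c\in\Delta(T)$, (D3) gives $\bar x\in[\bar c,\alpha,\gamma]$. So the ray going right from $\bar x$ crosses both $\alpha\gamma$ and $e$. By Lemma \ref{lm:over}, some cup at $x$ is over $e$, contradicting Lemma \ref{lm:pairs}(3).
\end{proof}

It remains to deal with pairs that are not tight. Covering a cap with a cup takes two further vertices, so covering both caps could take ten vertices in all. The next proof brings this down to eight.

\begin{lemma}\label{lm:frame}
For a pair $(c,x)$ that is not tight, the following do not both hold:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $e$ is not open for at least one of $c,x$, or some cup at $c$ is over $e$;
\item $e'$ is not open for at least one of $c,x$, or some cup at $x$ is over $e'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose both hold. A \emph{frame} is a set of four red vertices in convex position, two upper and two lower, such that the two on each side are in convex position with $\bar c,\bar x$. The set $Q$ is a frame. By Lemma \ref{lm:octa} and (D2), if a frame $\Phi$ contains a right chord $pq$ and a left chord $p'q'$, then $\Phi\cup\{c,x\}$ covers everything outside $\Delta(cpq)\cup\Delta(xp'q')$.

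Call a right chord $pq$ \emph{good} if $\Delta(cpq)$ is covered by $c,x,p,q$ and one further vertex. Define good left chords in the same way, using $\Delta(xp'q')$. No frame contains both a good right chord and a good left chord.

\medskip\noindent\textbf{Exchange Fact.} \emph{Let $p,s$ be distinct upper red vertices such that $\{p,s,v,v'\}$ is not a frame. After possibly exchanging $p$ and $s$, either $sv$ is a right chord and $p\in[\bar c,s,v]$, or $sv'$ is a left chord and $p\in[\bar x,s,v']$.}

\medskip Indeed, $v$ and $v'$ are extreme, so we may assume that $p\in[s,\bar c,\bar x]\cup[s,v',v]$. Project from $s$ onto the axis. The image of $v'$ is to the left of that of $v$, and the image of $p$ lies between these two, or between $\bar c$ and $\bar x$. So it lies to the right of $\bar c$ and to the left of the image of $v$, or to the right of the image of $v'$ and to the left of $\bar x$. As $p$ is upper, the Exchange Fact follows.

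We next show that there is a good right chord that is either contained in $Q$ or \emph{new}. Here ``new'' means that, up to exchanging upper and lower, the chord is $pv$ for a cup $(v,t,p)$ at $c$ such that $p\notin Q$, the set $\{p,u',v,v'\}$ is a frame, and $\Delta(cuv)\subseteq\Delta(cvp)$.

If $e$ is not open for one of $c,x$, then $uv$ is good. Otherwise Lemma \ref{lm:cup} gives, up to exchanging upper and lower, a cup $(v,t,p)$ at $c$ with $p\ne u$ upper and $\Delta(cuv)\subseteq\Delta(cvp)$. The right chord $pv$ is good. It is as required if $p=u'$ or if $\{p,u',v,v'\}$ is a frame. If not, the Exchange Fact applies with $s=u'$, since $u'$ is extreme. In its first case, $u'v$ is a good right chord. In its second, $Q\cup\{c,x,t,p\}$ covers both caps, contrary to \eqref{eq:budget}.

In the same way, there is a good left chord $p'q'$ that is contained in $Q$ or new. The two chords are not both in $Q$. By symmetry, we may assume that the right one is a new chord $pv$, with cup $(v,t,p)$. The frame $\{p,u',v,v'\}$ does not contain $p'q'$, which leaves two cases.

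Suppose first that $q'\notin Q$. Then $p'=u'$ and $\{u,u',v,q'\}$ is a frame. Since $p\notin[u',v,v']$ and $q'\notin[u,u',v]$, the points $p$ and $q'$ lie on opposite sides of the diagonal $u'v$. The ends of this diagonal are extreme, so $\{p,u',v,q'\}$ is a frame. It contains both chords, a contradiction.

Otherwise $q'=v'$ and $p'\ne p$, and either $p'=u$ or the left chord is new. The set $\{p,p',v,v'\}$ contains both chords, so it is not a frame. We may apply the Exchange Fact with $s=p'$: if $p'=u$, because $u$ is extreme, and if both chords are new, by symmetry. The set $\Phi=\{u,p',v,v'\}$ is a frame when the left chord is new; when $p'=u$, take $\Phi=Q$ instead. In the first case of the Exchange Fact, $\Phi$ contains the good right chord $p'v$ and the good left chord $p'v'$. In the second, $p$ forces $\Delta(xp'v')$, while the kite of $(v,t,p)$ contains $\Delta(cuv)$. Then $\Phi\cup\{c,x,t,p\}$ covers the sphere. Both cases are impossible.
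\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\textup{(1)}]
By Lemmas \ref{lm:pairs}(2) and \ref{lm:flank}, any two blue vertices have a common open edge. If each has two open edges, then they have the same two, namely those met by their axis. It follows that some edge $e=uv$ is open for every blue vertex.

Every axis meets $e$, so the triangles $[\bar y,e]$, with $y$ blue, are nested. Let $[\bar c,e]$ be the largest. We claim that some cup at $c$ is over $e$.

By (D3), $\Delta(cuv)$ contains no other vertex. By Lemma \ref{lm:basic}, it is a closed face, and so lies in a forced side $\Delta(\alpha\beta\gamma)$ with $u\in\Delta(c\beta v)$ and $v\in\Delta(cu\gamma)$. As $u$ and $v$ are extreme, (D4) shows that $\beta$ and $\gamma$ are red. So $\alpha$ is blue, by (D5). By (D3), the angle $\angle\beta\bar\alpha\gamma$ contains $u$ and $v$. Lemmas \ref{lm:over} and \ref{lm:cup} now give a cup at $\alpha$ over $e$, say $(v,t,p)$, with $\Delta(\alpha uv)\subseteq\Delta(\alpha vp)$. If $\alpha\ne c$, then $c\in\Delta(\alpha uv)$, and so $\bar\alpha\in[\bar c,v,p]$ by (D3). Hence $(v,t,p)$ is also a cup at $c$. It is over $e$ because $\bar\alpha\in[\bar c,e]$. This proves the claim.

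By Lemma \ref{lm:pairs}(3), the vertex $c$ is in no tight pair. If some blue vertex has $e$ as its only open edge, choose a pair $(c,x)$ containing that vertex. Otherwise a second edge $e'$ is open for every blue vertex. The triangles $[\bar y,e']$ are nested in the reverse order, and the claim applied to $e'$ gives a blue $x\ne c$ with a cup over $e'$. In either case, $(c,x)$ contradicts Lemma \ref{lm:frame}. So there is exactly one blue vertex, as required.
\end{proof}

\section{Proof of Theorem \ref{th:main}(2)}\label{sec:neck}

We begin by checking that necklaces are obstructions.

\begin{lemma}\label{lm:obstruction}
Suppose that the face of $D-c$ containing $c$ is bounded by a cycle of length at least four, and that the kites with corner $c$ cover a neighbourhood of $c$. Then $D$ is not pseudolinear. In particular, no necklace is pseudolinear.
\end{lemma}

\begin{proof}
Let $F$ be this face and $C$ its boundary. Any four vertices of $C$ are the corners of a kite disjoint from $F$. Triangulating $C$ from one of its vertices shows that these kites cover the complement of $F$. So an outer face of $D$ would be properly contained in $F$. By Theorem \ref{th:source}, it would be bounded by a cycle, which would differ from $C$ and so pass through $c$. But every face incident with $c$ lies in a kite.

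In a link, a crossing of $cx_j$ with $x_ix_k$ gives a kite that fills the angle at $c$ from $cx_i$ through $cx_j$ to $cx_k$. So a necklace satisfies the hypotheses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\textup{(2)}]
Let $c$ be the unique blue vertex found in Section \ref{sec:one}. All cups in this proof are at $c$. A \emph{ring} is a set of cups whose angles cover all directions at $\bar c$. The kites cover the sphere, and by (D5) those without corner $c$ avoid $c$. So $R$ contains a ring.

Let $W$ be a minimal subset of $R$ that contains a ring and has at least four extreme points. We show that $D[W\cup\{c\}]$ is a necklace with hub $c$. The condition on the face holds by Lemma \ref{lm:face}, so we have only to find the links.

\begin{claim}\label{cl:all}
Every ring in $W$ uses every vertex of $W$.
\end{claim}

Suppose a ring avoids $k\in W$. By minimality, the hull of $W\setminus\{k\}$ is a triangle $qhh'$, and the extreme points of $W$ are $q,h,h',k$. Thus $k$ forces $\Delta(qhh')$. The point $\bar c$ divides $[q,h,h']$ into three triangles, which we call \emph{sectors}. A sector is \emph{empty} if its interior contains no point of $W$. We apply Lemma \ref{lm:cup} with $W\setminus\{k\}$ as the red set, and use (D6) to cover the sphere.

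If no sector is empty, then $c,q,h,h',k$ and one point from each sector cover the sphere. If exactly one is empty, use for it the vertices $t,p$ of Lemma \ref{lm:cup}. Since $t$ lies in another sector, eight vertices again suffice. There is a cup, so not all sectors are empty. We may therefore assume that exactly those on $qh$ and $qh'$ are.

No angle of a cup contains all of $q,h,h'$. So Lemma \ref{lm:cup} gives cups $(q,t,p)$ over $qh$ and $(q,t',p')$ over $qh'$, with $p$ and $p'$ inside $[\bar c,h,h']$. The line $q\bar c$ separates $h,p$ from $h',p'$. Hence $h,p,p',h'$ occur in this order around $\bar c$, and $\bar c\in[q,p,p']$. At least one of $(h,p,p')$ and $(p,p',h')$ is a cup, so $\Delta(cpp')$ is forced, as are $\Delta(cqp)$ and $\Delta(cqp')$. It follows that $\Delta(qpp')$ is not forced.

Thus none of $h,h',k$ is in convex position with $q,p,p'$. As $q,h,h',k$ are extreme, this gives $p\in[q,h,p']$ and $p'\in[q,h',p]$, and by symmetry we may assume that $p\in[q,k,p']$. Then $h$ and $k$ are on the same side of the line $qp'$, so $q,h,k,p'$ are in convex position. Now $\bar c\in[q,h,p']$. The sides $\Delta(qhp')$, $\Delta(chp')$ and $\Delta(cqp')$ are forced by $k$, $p$ and $t'$, respectively, and $\Delta(cqh)$ lies in the kite of $(q,t,p)$. So $c,q,h,p',k,p,t,t'$ cover the sphere. This contradiction proves Claim \ref{cl:all}.

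\medskip
Write every cup in counterclockwise order, and use $<$ for this order. We need two elementary rules, together with their mirror images.
\begin{enumerate}[label=(R\arabic*),leftmargin=40pt]
\item If $(a_1,a_2,a_4)$ is a cup and $a_2<a_3<a_4$, then either $(a_1,a_2,a_3)$ is a cup, or both $(a_1,a_3,a_4)$ and $(a_2,a_3,a_4)$ are.
\item If $(a_1,a_2,a_3)$ and $(a_2,a_3,a_4)$ are cups, then so is $(a_1,a_2,a_4)$.
\end{enumerate}
For (R1), consider the side of the line $a_1a_2$ on which $a_3$ lies. For (R2), neither $a_2$ nor $a_3$ is extreme in $\{\bar c,a_1,a_2,a_3,a_4\}$.

Choose a ring in $W$ with as few cups as possible. Subject to this, minimize the sum, over its cups, of the number of vertices in the angle. No cup is redundant, so the cups occur in a cyclic order in which consecutive cups $(u,w,v)$ and $(u',w',v')$ satisfy $u<u'\le v<v'$. Say that they \emph{overlap} if $u'<v$. For overlapping cups,
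\begin{equation}\label{eq:dagger}
\text{if $w<u'$, then $(u,u',v)$ is a cup.}\tag{$\dagger$}
\end{equation}
This follows from (R1), since a cup $(u,w,u')$ could replace $(u,w,v)$ and improve the ring.

\begin{claim}\label{cl:once}
No cup overlaps both its neighbours.
\end{claim}

Suppose $(u,w,v)$ does, and let $v''$ be the last vertex of the preceding cup, so that $u<v''<u'<v$. Either $w<u'$ or $w>v''$, and by symmetry we assume the former. By \eqref{eq:dagger}, $(u,u',v)$ is a cup. By the mirror image of (R1), so is $(v'',u',v)$ or $(u,v'',u')$. Either one could replace $(u,w,v)$ and improve the ring. This proves Claim \ref{cl:once}.

\begin{claim}\label{cl:middle}
The middle vertices of two overlapping cups can be chosen so that $u'<w'\le w<v$.
\end{claim}

By \eqref{eq:dagger} and its mirror image, we may assume that $u'\le w$ and $w'\le v$. Suppose $w<w'$. If $w=u'$ and $w'=v$, then (R2) merges the two cups into one, which is impossible. By symmetry, assume $w'<v$. A cup $(u,w,w')$ would improve the ring, so (R1) shows that $(u,w',v)$ is a cup. Replacing $w$ by $w'$ proves Claim \ref{cl:middle}.

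\medskip
By Claim \ref{cl:once}, the ring splits into single cups and overlapping pairs, each starting at the last vertex of the previous one. Apply Claim \ref{cl:middle} to each pair. By Claim \ref{cl:all}, the resulting ring uses every vertex of $W$. So a single cup is a link with three vertices. An overlapping pair is a link $u\,u'\,w\,v\,v'$ if $w=w'$, and a link $u\,u'\,w'\,w\,v\,v'$ otherwise.
\end{proof}

Subdrawings of a pseudolinear drawing are pseudolinear, so Corollary \ref{co:char} follows from Theorem \ref{th:main} and Lemma \ref{lm:obstruction}.

\section{Proof of Theorem \ref{th:sharp}}\label{sec:sharp}

Both constructions join vectors in general position, scaled to the unit sphere, by shortest arcs. The geodesically convex triangles form a side system, and its oriented matroid is that of the vectors.

\begin{proof}[Proof of Theorem \ref{th:sharp}\textup{(1)}]
Take $4m$ points on a circle in the plane at height $1$. Divide them into four consecutive blocks $A_1,B_1,A_2,B_2$ of size $m$, and negate the vectors in $B_1\cup B_2$. Four points on a circle form a circuit with alternating signs. So four vertices are the corners of a kite exactly when their cyclic pattern is $AAAA$, $BBBB$ or $AABB$, and they form a positive circuit exactly when it is $ABAB$.

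Suppose a set has two vertices in each block, and choose $a_1,b_1,a_2,b_2$ in it, one from each block. Their four chosen sides cover the sphere. The side $\Delta(a_1b_1a_2)$ is forced by the second vertex of $B_1$, and similarly for the other three. So the set does not induce a pseudolinear drawing, and at least $m-1$ vertices must be deleted.

A set of at most seven vertices has at most one in some block. By symmetry, it suffices to show that $A_1\cup B_1\cup A_2\cup\{b\}$ induces a pseudolinear drawing for each $b\in B_2$. Let $a_1\in A_1$ and $a_2\in A_2$ be the points next to $B_1$ on the circle. In the basis $a_1,a_2,b$, the other vertices of $A_1$ have signs $(+,-,-)$, those of $A_2$ have signs $(-,+,-)$, and those of $B_1$ have signs $(-,-,-)$. By Lemma \ref{lm:basic}, $\Delta(a_1a_2b)$ is a closed face, and every chosen side containing it is spanned by $b$, a vertex of $A_1$ and a vertex of $A_2$. No such side is forced, since a fourth vertex gives the pattern $AAAB$ or $ABAB$. So this face is an outer face.
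\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}\textup{(2)}]
We use the following models for the three kinds of links, with the points of each labelled $x_1,x_2,\dots$ from left to right:
\[
\{(\pm10,0),(0,-1)\},\qquad
\{(\pm10,0),(\pm2,13),(0,10)\},\qquad
\{(\pm10,0),(\pm2,11),(\pm1,10)\}.
\]
Take a convex polygon in the plane at height $1$, and a generic point $\bar c$ inside it. Place an affine copy of one model along each side. The points $(\pm10,0)$ go to the ends of the side, and the second coordinate points outwards and is scaled by a small $\varepsilon>0$. These points are the red vertices, and $c$ is the negative of $\bar c$.

For small $\varepsilon$, three points that do not belong to a common side form no cup. Within one model, $(x_i,x_j,x_k)$ with $i<j<k$ is a cup exactly when $x_j$ is below the segment $x_ix_k$. In the second model, the slopes from $x_1$ to the later points are $\frac{13}{8},1,\frac{13}{12},0$. In the third, they are $\frac{11}{8},\frac{10}{9},\frac{10}{11},\frac{11}{12},0$. So the only cup starting at $x_1$ is $(x_1,x_3,x_4)$ in the second model and $(x_1,x_4,x_5)$ in the third. By symmetry, the only cups ending at the last point are $(x_2,x_3,x_5)$ and $(x_2,x_3,x_6)$. Thus each model gives a link.

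If there are at least eight red vertices, then the polygon has at least four sides or a long link is used. Either way the red hull has at least four vertices, and the drawing is a necklace by Lemma \ref{lm:face}.

Deleting $c$ leaves a pseudolinear drawing. Every red vertex $y$ belongs to a cup that is the only one covering the first, or the last, gap of its link. After $y$ is deleted, the points near $c$ in that gap lie in no kite. So the necklace is a minimal obstruction.

The three models contribute $2$, $4$ and $5$ red vertices. For every $n\ge9$, the number $n-1$ is an ordered sum of at least three such terms, and the number of these sums is $2^{\Omega(n)}$. A rotation system of $K_n$ determines the crossing pairs of edges. So it determines the sum once a hub, a starting vertex and a direction are chosen. Each isomorphism class therefore arises from at most $2n^2$ sums.
\end{proof}

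\end{document}
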